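# Gorenstein Morita rings: a proof by syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Psaroudakis proved that a Morita ring which is an Artin algebra is Gorenstein if its two bimodules induce equivalences between modules of finite projective dimension and modules of finite injective dimension. We give a short, self-dual proof that uses no Tor, no Ext and no derived functors. It also computes the self-injective dimension and the Gorenstein-projective modules. We then derive their global dimension theorems, for arbitrary rings, from one exact sequence.

## 1. Statement and background

A Morita ring is the same thing as a ring $\Lambda$ with idempotents $e$ and $f=1-e$:

$$
\Lambda=\begin{pmatrix}A&N\\ M&B\end{pmatrix},\qquad
A=e\Lambda e,\quad N=e\Lambda f,\quad M=f\Lambda e,\quad B=f\Lambda f .
$$

The pairings $\phi\colon M\otimes_AN\to B$ and $\psi\colon N\otimes_BM\to A$ are multiplication in $\Lambda$.

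Modules are left modules unless indicated otherwise. In §§1–3, $\Lambda$ is an Artin algebra, modules are finitely generated, and $D$ is the standard duality. For an Artin algebra $R$, let $\mathcal P(R)$ and $\mathcal I(R)$ be the full subcategories of modules of finite projective and finite injective dimension. The algebra $R$ is *Gorenstein* if both ${}_RR$ and $R_R$ have finite injective dimension.

**Theorem 1** ([GP, Theorem 6.2]). *Suppose that the adjoint pairs*

$$
\bigl(M\otimes_A-,\ \operatorname{Hom}_B(M,-)\bigr)
\quad\text{and}\quad
\bigl(N\otimes_B-,\ \operatorname{Hom}_A(N,-)\bigr)
$$

*restrict to equivalences $\mathcal P(A)\simeq\mathcal I(B)$ and $\mathcal P(B)\simeq\mathcal I(A)$, respectively. Then $\Lambda$ is Gorenstein.*

There is no restriction on $\phi$ or $\psi$, and $A$ and $B$ need not be Gorenstein.

### Previous work

The hypothesis is a two-algebra version of Auslander and Reiten's definition of a Cohen–Macaulay Artin algebra [AR]. The only earlier proof of Theorem 1 for arbitrary pairings that I know is the one in [GP]. It has four steps.

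1. Classify the indecomposable projectives and injectives in a category of quadruples [GP, Propositions 3.1 and 3.2].
2. Identify each indecomposable injective with an induced module.
3. Deduce the vanishing of certain Tor groups from the exactness of the equivalences. This exactness is asserted there without further argument. It needs one, because $\mathcal P$ and $\mathcal I$ are not abelian subcategories in general.
4. Compute the left derived functors of induction and deduce a comparison theorem for Ext [GP, Lemma 6.1].

When $\phi=\psi=0$, the ring $\Lambda$ is a trivial extension of $A\times B$, a setting developed in [FGR]. For trivial extensions, Minamoto and Yamaura [MY] give dimension formulas and a complete Gorenstein criterion, using graded resolutions and derived tensor powers. Gao and Psaroudakis [GaP] give a different sufficient condition for Gorensteinness, also with zero pairings. Guo and Xi [GX] study Gorenstein-projective modules when one pairing is zero.

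### What is new

The main contribution is the proof in §2. We single out one class of $\Lambda$-modules that can be described either by a tensor product or by a Hom. Left exactness of Hom keeps syzygies in the class, and right exactness of the tensor product keeps cosyzygies in it. This replaces all four steps above, and the pairings never enter a computation.

As in [GP], we use the standard induced and coinduced modules. Comparing resolutions over $\Lambda$ and $e\Lambda e$ is a classical technique; see [APT].

In §3 the same resolutions give the exact self-injective dimension. They also describe the Gorenstein-projective modules over every algebra in Theorem 1, which [GP] does only when $A=B=M=N$.

The other result that [GP] calls a main result is the global dimension bound in its Theorem 5.9. In §4 we give a short proof of that bound and of the six bounds in [GP, Theorem 5.14], without the Artin hypothesis.

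No result of [GP] is used in any proof below.

## 2. Proof of Theorem 1

For a $\Lambda$-module $Z=eZ\oplus fZ$, multiplication by $M$ gives two mutually adjoint maps, natural in $Z$:

$$
\mu_Z\colon M\otimes_AeZ\to fZ,\qquad
\nu_Z\colon eZ\to\operatorname{Hom}_B(M,fZ).
$$

Explicitly, $\mu_Z(m\otimes z)=mz=\nu_Z(z)(m)$. Under an adjoint equivalence, a map is invertible exactly when its adjoint is. The first hypothesis therefore makes the following conditions equivalent:

**(a)** $eZ\in\mathcal P(A)$ and $\mu_Z$ is bijective.

**(b)** $fZ\in\mathcal I(B)$ and $\nu_Z$ is bijective.

Call $Z$ *matched* if they hold. A matched module is zero as soon as one of its two components is zero.

For a projective $A$-module $P$ and an injective $B$-module $J$, put

$$
P^+=\Lambda e\otimes_AP,\qquad J^-=\operatorname{Hom}_B(f\Lambda,J).
$$

By tensor–Hom adjunction,

$$
\operatorname{Hom}_\Lambda(P^+,Z)=\operatorname{Hom}_A(P,eZ),\qquad
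\operatorname{Hom}_\Lambda(Z,J^-)=\operatorname{Hom}_B(fZ,J). \tag{1}
$$

Hence $P^+$ is projective and $J^-$ is injective. Both are matched. Indeed, $P^+$ has components $(P,\ M\otimes_AP)$ with $\mu$ the identity, and $J^-$ has components $(\operatorname{Hom}_B(M,J),\ J)$ with $\nu$ the identity.

**Claim.** *A matched module $Z$ has finite projective dimension and finite injective dimension.*

*Projective dimension.* By (1), a projective cover $P\to eZ$ extends to a map $P^+\to Z$. This map is surjective, since $fZ=M\cdot eZ$ by (a). Let $K$ be its kernel.

The module $fK$ lies in $\mathcal I(B)$, being the kernel of a surjection between modules in $\mathcal I(B)$. The map $\nu_K$ is bijective, because $\nu_{P^+}$ and $\nu_Z$ are bijective and $\operatorname{Hom}_B(M,-)$ preserves kernels. So $K$ is matched by (b), and $eK$ is the first syzygy of $eZ$.

Repeat with $K$ in place of $Z$. After $\operatorname{pd}_A(eZ)+1$ steps, the kernel is a matched module with zero $e$-component, so it is zero. This gives a finite projective resolution of $Z$.

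*Injective dimension.* By (1), an injective envelope $fZ\to J$ extends to a map $Z\to J^-$. This map is injective, since by (b) its $e$-component is $\operatorname{Hom}_B(M,fZ)\to\operatorname{Hom}_B(M,J)$. Let $C$ be its cokernel.

The module $eC$ lies in $\mathcal P(A)$, being the cokernel of an injection between modules in $\mathcal P(A)$. The map $\mu_C$ is bijective, because $\mu_Z$ and $\mu_{J^-}$ are bijective and $M\otimes_A-$ preserves cokernels. So $C$ is matched by (a), and $fC$ is the first cosyzygy of $fZ$. After $\operatorname{id}_B(fZ)+1$ steps the cokernel is zero. This proves the claim.

Apply the claim to

$$
\Lambda e=A^+\qquad\text{and}\qquad D(f\Lambda)\cong(DB)^- .
$$

It shows that the left module $\Lambda e$ and the right module $f\Lambda$ have finite injective dimension. Interchanging $e$ and $f$ and using the second hypothesis gives the same for $\Lambda f$ and $e\Lambda$. Hence $\Lambda$ is Gorenstein. $\square$

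## 3. Consequences of the proof

For an $R$-module $U$, write

$$
{}^\perp U=\{X:\operatorname{Ext}^i_R(X,U)=0\text{ for all }i\ge1\}.
$$

We use the standard fact that the finitely generated Gorenstein-projective modules over a Gorenstein Artin algebra $R$ are exactly the modules in ${}^\perp R$ [Be, Proposition 3.10].

**Corollary 2.** *Under the hypotheses of Theorem 1,*

$$
\operatorname{id}({}_\Lambda\Lambda)=\max\{\operatorname{id}({}_BM),\ \operatorname{id}({}_AN)\}.
$$

*A $\Lambda$-module $W$ is Gorenstein-projective if and only if $eW\in{}^\perp({}_AN)$ and $fW\in{}^\perp({}_BM)$.*

*Proof.* The injective resolution of $\Lambda e$ constructed in §2 has terms of the form $J^-$. Its $f$-component is an injective resolution of $f\Lambda e=M$. By (1), restriction to $f$-components gives

$$
\operatorname{Ext}^i_\Lambda(W,\Lambda e)\cong\operatorname{Ext}^i_B(fW,M).
$$

Adding the symmetric formula, we obtain

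$$
\operatorname{Ext}^i_\Lambda(W,\Lambda)\cong
\operatorname{Ext}^i_B(fW,M)\oplus\operatorname{Ext}^i_A(eW,N)\qquad(i\ge0).
$$

This proves the second assertion. It also proves the first, because every $B$-module $Y$ has the form $fW$, with $W=\Lambda f\otimes_BY$, and similarly for $A$-modules. $\square$

Suppose that $A=B=R$ is Gorenstein and that $M=N=R$. Then $\mathcal P(R)=\mathcal I(R)$, so Theorem 1 applies. Corollary 2 says that $W$ is Gorenstein-projective if and only if $eW$ and $fW$ are. This is [GP, Corollary 6.6].

## 4. The global dimension theorems

Now let $\Lambda$ be any Morita ring with $\phi=\psi=0$, and allow arbitrary modules. The ideal $I=M\oplus N$ has square zero, and $\Lambda/I=A\times B$. We regard $A$-modules and $B$-modules as $\Lambda$-modules through this quotient.

Following [GP], an $A$-module is *$A$-tight projective* if it is projective over $\Lambda$. It is then also projective over the quotient $A$. An *$A$-tight resolution* is a resolution by such modules. The same definitions apply to $B$.

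Put $a=\operatorname{gldim}A$ and $b=\operatorname{gldim}B$, using left global dimensions. Define the alternating tensor products

$$
\begin{aligned}
&M_0=A,\quad M_1=M,\quad M_2=N\otimes_BM,\quad M_3=M\otimes_AN\otimes_BM,\quad\dots\\
&N_0=B,\quad N_1=N,\quad N_2=M\otimes_AN,\quad N_3=N\otimes_BM\otimes_AN,\quad\dots
\end{aligned}
$$

**Theorem 3.**

1. *If $M$ has a $B$-tight resolution and $N$ has an $A$-tight resolution, then*
$$
\operatorname{gldim}\Lambda\le a+b+1 .
$$
2. *If ${}_BM$ and ${}_AN$ are projective and $r\ge0$, then*
$$
\operatorname{gldim}\Lambda\le
\begin{cases}
\max\{a+r,\ b+r+1\}&\text{if $M_r$ is tight projective},\\
\max\{a+r+1,\ b+r\}&\text{if $N_r$ is tight projective},\\
\max\{a+r,\ b+r\}&\text{if both are}.
\end{cases}
$$

For Artin algebras, part 1 is [GP, Theorem 5.9]. In part 2, taking $r=2s$ gives cases (i), (iv) and (v) of [GP, Theorem 5.14]. Taking $r=2s+1$ gives cases (ii), (iii) and (vi).

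The proofs in [GP] classify the simple modules and filter their successive syzygies. We only need to estimate the two numbers

$$
p=\operatorname{pd}_\Lambda A,\qquad q=\operatorname{pd}_\Lambda B .
$$

The reduction (2) below is a classical change-of-rings argument (compare [Bo]), and we include its proof.

*Proof.* A projective $A$-module has projective dimension at most $p$ over $\Lambda$. By induction along a projective $A$-resolution, every $A$-module $X$ satisfies $\operatorname{pd}_\Lambda X\le a+p$. Likewise, every $B$-module has projective dimension at most $b+q$ over $\Lambda$. Any $\Lambda$-module $Z$ is an extension of the $(A\times B)$-modules $Z/IZ$ and $IZ$. Therefore

$$
\operatorname{gldim}\Lambda\le\max\{a+p,\ b+q\}. \tag{2}
$$

For a projective $A$-module $P$, the exact sequence

$$
0\to M\otimes_AP\to\Lambda e\otimes_AP\to P\to0
$$

has projective middle term. Together with its counterpart for a projective $B$-module $Q$, it gives

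$$
\operatorname{pd}_\Lambda P\le1+\operatorname{pd}_\Lambda(M\otimes_AP),\qquad
\operatorname{pd}_\Lambda Q\le1+\operatorname{pd}_\Lambda(N\otimes_BQ). \tag{3}
$$

Here the zero module is given projective dimension $0$.

*Part 1.* We may assume that $a$ and $b$ are finite. In a $B$-tight resolution of $M$, the $b$-th syzygy is projective over $B$. It is therefore a direct summand of the term mapping onto it, and so is projective over $\Lambda$. Thus $\operatorname{pd}_\Lambda M\le b$, and (3) with $P=A$ gives $p\le b+1$. Symmetrically, $q\le a+1$. Now apply (2).

*Part 2.* Tensoring with $M$ or $N$ preserves projectives, so each $M_i$ and $N_i$ is projective over $A$ or $B$, as appropriate. Applying (3) $r$ times gives

$$
p\le r+\operatorname{pd}_\Lambda M_r,\qquad q\le r+\operatorname{pd}_\Lambda N_r .
$$

Since $\operatorname{pd}_\Lambda M\le q$ and $\operatorname{pd}_\Lambda N\le p$, inequality (3) also gives $p\le q+1$ and $q\le p+1$. In the three cases, $(p,q)$ is therefore bounded componentwise by $(r,r+1)$, $(r+1,r)$ and $(r,r)$, respectively. Now apply (2). $\square$
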